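\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.55cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathrm Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cent}{\operatorname{cent}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_p}
\title{\bfseries The Central Index of Groups\\with a Bounded Number of Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the largest index of the centre in a group with at most
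$n$ distinct element centralizers. The best previous upper bound was
$2(n-4)^{\log_2(n-4)}$. We determine $f(n)$, for all large $n$, to
within a factor $n^{o(1)}$. In particular
$\log_2f(n)\sim2(\log_2n)^{3/2}$, so no polynomial bound exists.

If $\Gamma_k$ is the number of subspaces of $\F_2^k$, then $f(n)$
agrees with the maximum of $((n-\Gamma_k)/2^k)^k$, over
$\Gamma_k<n$, up to a factor $2^{O(\sqrt{\log n})}$. It follows that
$n^{2\sqrt{\log_2n}-5-o(1)}\le f(n)\le n^{2\sqrt{\log_2n}-4+o(1)}$,
and that neither $5$ nor $4$ can be improved.

The corresponding formula over $\F_p$ holds for $p$-groups and,
more generally, when no prime below $p$ divides the central index.
Infinite groups and rings obey the same estimates.
\end{abstract}

\section{Introduction}\label{sec:intro}
An abelian group has a single element centralizer, and the number of
different centralizers is one way to record how far a group is from
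being abelian. For a finite group $G$, put
\[
 \cent(G)=\bigl|\{C_G(x):x\in G\}\bigr|,\qquad z(G)=[G:\Z(G)].
\]
The centralizer of $x$ depends only on the coset $x\Z(G)$, so
$\cent(G)\le z(G)$. The reverse comparison is an extremal problem:
how large is
\[
 f(n)=\max\{z(G):G\text{ finite},\ \cent(G)\le n\}\,?
\]

Belcastro and Sherman began the study of $\cent(G)$ in 1994, and
identified the central quotients of the groups with four or five
centralizers \cite{BS}. Further small values were treated by Ashrafi
\cite{Ashrafi} and by Abdollahi, Jafarian Amiri and Mohammadi
Hassanabadi \cite{AJM}. For general $n$ the available estimates come
from abelian covers. The centres of the centralizers cover $G$, so a
theorem of Tomkinson applies \cite[Theorem 4.2]{Tomkinson}. Refining an
earlier bound obtained in this way, Baishya proved that a nonabelian
group with exactly $n$ centralizers satisfies
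\begin{equation}\label{eq:baishya}
 z(G)\le(n-2)^2\quad(n\le12),\qquad
 z(G)\le2(n-4)^{\log_2(n-4)}\quad(n>12).
\end{equation}
He also showed that the quadratic bound holds for every $n$ if no
proper centralizer strictly contains another
\cite[Theorems 2.10 and 2.14]{Baishya}. To our knowledge
\eqref{eq:baishya} is the best general estimate, and it has remained
open whether $f$ grows polynomially, like $n^{c\log n}$, or at some
intermediate rate.

Two neighbouring problems bound the central index by smaller
parameters. For the largest size $\omega(G)$ of a pairwise noncommuting
set, Neumann proved that a bound exists \cite{Neumann}, Pyber showed
that it is exponential \cite{Pyber}, and Lecomte found its exact value
\cite{Lecomte}. For the size of an abelian cover, see
\cite{Tomkinson,PS}. These results apply here because both parameters
are at most $\cent(G)$. However, an argument using only the size of an
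abelian cover cannot give a bound below $n^{c\log n}$
(Remark~\ref{rem:covers}).

We show that the growth of $f$ is intermediate, and we determine it up
to a factor $n^{o(1)}$. The answer involves the \emph{Galois numbers}
\cite{GR}. For a prime $p$, let $\Gamma_k=\Gamma_k(p)$ be the number
of subspaces of $\F_p^k$, which is $p^{k^2/4+O(1)}$, and for $n\ge3$ put
\begin{equation}\label{eq:profile}
 M_p(n)=\max_{k\ge1,\ \Gamma_k<n}
 \left(\frac{n-\Gamma_k}{p^k}\right)^{k}.
\end{equation}

\begin{theorem}[The centralizer profile]\label{thm:main}
For every integer $n\ge2^{600}$,
\[
 M_2(n)\le f(n)\le2^{21\sqrt{\log_2n}}\,M_2(n).
\]
\end{theorem}

The two terms in \eqref{eq:profile} correspond to two kinds of
centralizer. Our models have an abelian normal subgroup with quotient
$\F_2^k$, on which every element outside it has an orbit of length
$2^b$ under conjugation by that subgroup. The outside elements produce
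about $2^{k+b}$ centralizers. The inside elements produce one for each
subspace of $\F_2^k$, and the central index is $2^{k(b+1)}$. Thus a
fixed charge of $\Gamma_k$ centralizers buys the exponent $k$. The
upper bound says that an arbitrary finite group must pay essentially
the same charge.

The proof works at every prime. Let $f_p(n)$ be the maximum of $z(G)$
over the finite groups with $\cent(G)\le n$ for which no prime smaller
than $p$ divides $z(G)$. Then $f=f_2$, and $f_3$ bounds the central
index of groups of odd order.

\begin{theorem}[The profile at a given least prime]\label{thm:prime}
For every prime $p$ and every integer $n\ge p^{600}$,
\[
 M_p(n)\le f_p(n)\le p^{21\sqrt{\log_pn}}\,M_p(n).
\]
The lower bound is achieved by a $p$-group of class two.
\end{theorem}

We have not optimized the constants $21$ and $600$, and we do not
determine the exact value of $f(n)$. The remaining factor is small
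enough to show that the exponent of $n$ in $f(n)$ rises by unit steps.

\begin{corollary}[Sharp exponents]\label{cor:exponents}
Take $p=2$. As $k\to\infty$,
\[
 f(n)=n^{k-4+O(1/k)}\qquad
 \text{uniformly for }2\Gamma_k\le n\le\Gamma_{k+1}.
\]
Moreover, $\delta(n)=\log_nf(n)-2\sqrt{\log_2n}$ satisfies
\[
 \liminf_{n\to\infty}\delta(n)=-5,\qquad
 \limsup_{n\to\infty}\delta(n)=-4.
\]
In particular, $\log_2f(n)\sim2(\log_2n)^{3/2}$.
\end{corollary}

Centralizers have also been counted in rings \cite{DBN}. For a ring,
not necessarily with identity, $z$ denotes the additive index of the
centre.

\begin{corollary}[Arbitrary groups and rings]\label{cor:arbitrary}
Theorem~\ref{thm:main} and Corollary~\ref{cor:exponents} remain true
if the maximum defining $f(n)$ is taken over all groups, over all
rings, or over all finite rings.
\end{corollary}
\begin{proof}
A group with finitely many centralizers is isoclinic to a finite group
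with the same number of centralizers
\cite[Lemma 3.2 and Theorem 3.3]{Zarrin}. Isoclinic groups have
isomorphic central quotients, so infinite groups do not change $f$.

For a ring $R$, the rule $(a,s)(a',s')=(a+a',s+s'+aa')$ makes
$R\times R$ a group in which two elements commute exactly when
$aa'=a'a$. This group has the same values of $\cent$ and $z$ as $R$,
which gives the upper bounds. For the lower bounds, give the space
$V\oplus Q$ of Section~\ref{sec:models} the product
$(v,q)(v',q')=(0,\gamma(v,v'))$. This finite ring is associative, since
all triple products vanish, and it has the same commuting pairs as the
group constructed there.
\end{proof}

\paragraph{Proof strategy.}
For a suitable element $x$, the abelian subgroup $A=\Z(C_G(x))$ has
index not much larger than $n$, and we use the factorization
\[
 z(G)=[G:A]\,[A:\Z(G)].
\]
The second factor is bounded by intersecting $A$ with centralizers, one
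element at a time, as in the accounting of \cite[Theorem 4.1]{Lecomte}.
Section~\ref{sec:counting} estimates the cost of one element.
Section~\ref{sec:models} constructs the models and gives a short proof
of the bound $n^{2\sqrt{\log n}+O(1)}$. Its point is that about
$\sqrt{\log n}$ random elements cannot all lie in a centralizer of
large index.

Section~\ref{sec:tuples} refines this observation. If $[A:\Z(G)]$ is
large, a random tuple of the right length has almost trivial
centralizer in $A/\Z(G)$. Words in this tuple, indexed by echelon
matrices, then produce many different centralizers.
Section~\ref{sec:completion} shows that these account for almost
$\Gamma_k$ of the $n$ centralizers, and bounds the cost of each element
by the number that remain.

\paragraph{Notation.}
From now on $p$ is a prime and logarithms have base $p$. Outside the
construction of the models, $G$ is a finite group with $\cent(G)\le n$,
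its centre is $\Z$, and no prime smaller than $p$ divides $[G:\Z]$.
Hence
\begin{equation}\label{eq:gap}
 \Z\le H<K\le G\quad\Longrightarrow\quad[K:H]\ge p.
\end{equation}
Unless it is qualified, a \emph{centralizer} is a subgroup $C_G(x)$
with $x\in G$. Random elements are uniform and independent. The letter
$A$ denotes an abelian subgroup containing $\Z$, not assumed normal,
and we put
\[
 w(g)=[A:C_A(g)],\qquad \HH=\{C_G(u):u\in A\}.
\]
We write $\E w$ for the mean of $w$ on $G$. For $B\le A$ we have
$[B:C_B(g)]\le w(g)$, and therefore
\begin{equation}\label{eq:product}
 [B:C_B(g_1,\ldots,g_t)]\le w(g_1)\cdots w(g_t).
\end{equation}

\section{Counting centralizers}\label{sec:counting}
A bound on $\cent(G)$ supplies large abelian subgroups, and it limits
the orbits of those subgroups on $G$. We record both facts and then
choose generators whose orbits are short.

\subsection{Centres and cosets}
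\begin{lemma}[Centres of centralizers]\label{lem:centres}
The mean of $[G:\Z(C_G(x))]$ over $x\in G$ is at most $n$.
\end{lemma}
\begin{proof}
Let $[x]$ be the set of elements with the same centralizer as $x$.
Then $[x]\subseteq\Z(C_G(x))$, so the mean is at most
$\sum_x1/|[x]|=\cent(G)$.
\end{proof}

The next lemma rests on the formula $\omega(gA)=[A:C_A(g)]$ for a coset
of an abelian subgroup \cite[Lemma 2.2]{Lecomte}. We add its
contributions over the different subgroups $C_A(g)$.

\begin{lemma}[Centralizers in a coset]\label{lem:coset}
Let $\mathcal B=\{C_A(g):g\in G\}$. For every $R\ge0$, the sum
\[
 \sum_{B\in\mathcal B,\ [A:B]>R}[A:B]
\]
is at most the number of centralizers of index greater than $R$ in
$G$. In particular $\sum_{B\in\mathcal B}[A:B]\le n$.
\end{lemma}
\begin{proof}
Let $B=C_A(g)$. For $a,a'\in A$, the elements $ga$ and $ga'$ commute
if and only if $a^{-1}a'\in B$. As $a$ runs over a transversal of $B$
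in $A$, the subgroups $C_G(ga)$ are therefore distinct. Each meets $A$
exactly in $B$. So each has index at least $[A:B]$ in $G$, and
different members of $\mathcal B$ contribute different centralizers.
\end{proof}

\subsection{Generators with short orbits}
Let $m=m(A)$ be the least size of a set $S\subseteq G$ with
$C_A(S)=\Z$. When $m$ is large, no single subgroup $C_A(g)$ can occur
too often, and this improves the bound $w\le n$ on average.

\begin{lemma}[Short orbits]\label{lem:short}
Let $R\ge0$, and let $n_R$ be the number of centralizers of index
greater than $R$. Then
\[
 \E w\le R+p^{1-m}n_R,\qquad [A:\Z]\le(p^{1-m}n)^m.
\]
\end{lemma}
\begin{proof}
Suppose that $\Z\le K\le G$ and $g\in G$ satisfy $C_A(K\cup\{g\})=\Z$.
We claim that, for random $y\in K$ and any $B\le A$,
\begin{equation}\label{eq:dispersion}
 \Pr\bigl(C_A(gy)=B\bigr)\le p^{1-m}.
\end{equation}
We may assume that $C_A(gy_0)=B$ for some $y_0\in K$. Put $K_0=C_K(B)$.
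If also $C_A(gy)=B$, then $y_0^{-1}y\in K_0$, so the probability is at
most $1/[K:K_0]$. By \eqref{eq:gap} we can write
$K=\langle K_0,s_1,\ldots,s_t\rangle$ with $p^t\le[K:K_0]$. An element
of $A$ commuting with $gy_0,s_1,\ldots,s_t$ lies in $B$, so it
centralizes $K_0$, hence $K$, and hence $g$. It therefore belongs to
$\Z$. Thus $m\le t+1$, which proves \eqref{eq:dispersion}.

Taking $K=G$ and $g=1$, and applying Lemma~\ref{lem:coset} to the values
of $w$ exceeding $R$, gives the first inequality. For the second, choose
$g_1,\ldots,g_m$ with $C_A(g_1,\ldots,g_m)=\Z$. Fix $i$ and let $K$ be
generated by $\Z$ and the other $g_l$. By \eqref{eq:dispersion} and
Lemma~\ref{lem:coset}, some $y\in K$ satisfies $w(g_iy)\le p^{1-m}n$.
Replacing $g_i$ by $g_iy$ preserves the common centralizer. Do this for
$i=1,\ldots,m$ in turn and apply \eqref{eq:product}.
\end{proof}

For $\Z\le H\le G$, call $\ell(H)=\lfloor\log[G:H]\rfloor$ the
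\emph{level} of $H$. By \eqref{eq:gap}, the level drops whenever $H$ is
enlarged, and only $G$ has level zero.

\begin{lemma}[Generation over a subgroup]\label{lem:generation}
Let $\Z\le H\le G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $W\ge2\,\E w$ or $W\ge n$, then $[C_A(H):\Z]\le W^{\ell(H)}$.
\item If $t\ge\ell(H)$, then $t$ random elements of $G$, together with
$H$, generate $G$ with probability greater than $1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every proper subgroup of $G$ omits an element with $w\le W$. In the
first case of (i) this holds because its complement contains at least
half of $G$, and in the second it follows from Lemma~\ref{lem:coset}.
Adjoining such elements to $H$, we reach $G$ in at most $\ell(H)$
steps. Now apply \eqref{eq:product} with $B=C_A(H)$.

A random element lies outside a subgroup of level $\ell\ge1$ with
probability at least $1-p^{-\ell}$. By induction on the level, the
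probability in (ii) is at least
$\prod_{i=1}^{\ell(H)}(1-p^{-i})\ge\prod_{i\ge1}(1-2^{-i})>0.288$.
\end{proof}

\section{The models and the order of growth}\label{sec:models}
This section proves the lower bound in Theorem~\ref{thm:prime} and a
first upper bound, valid for all $n$. Together they already determine
$f_p(n)$ up to a bounded power of $n$.

\subsection{Galois numbers}
The number of subspaces of dimension $d$ in $\F_p^k$ is
\[
 \gauss kd=\prod_{i=1}^d\frac{p^{k-d+i}-1}{p^i-1}.
\]
It lies between $p^{d(k-d)}$ and $p^{d(k-d)}/0.288$. Since
$d(k-d)=k^2/4-(d-k/2)^2$ and $\sum_d2^{-(d-k/2)^2}<2.13$, we obtain
\begin{equation}\label{eq:galois}
 p^{\lfloor k^2/4\rfloor}\le\Gamma_k\le8\,p^{k^2/4}.
\end{equation}
Summing the recurrence $\gauss kd=p^d\gauss{k-1}d+\gauss{k-1}{d-1}$
over $d$ gives
\begin{equation}\label{eq:pascal}
 \sum_{d=0}^{k-1}p^d\gauss{k-1}d=\Gamma_k-\Gamma_{k-1}.
\end{equation}

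\subsection{The evaluation groups}
For $k,b\ge1$, put $X=\F_p^k$, $Y=\F_p^b$, $U=\Hom(X,Y)$,
$V=U\oplus X$ and $Q=Y\oplus(X\otimes X)$. Define a bilinear map
$\gamma:V\times V\to Q$ by
\[
 \gamma\bigl((u,t),(u',t')\bigr)=\bigl(u(t'),\,t\otimes t'\bigr).
\]
Let $G_{k,b}$ be the set $V\times Q$ with the multiplication
$(v,q)(v',q')=(v+v',\,q+q'+\gamma(v,v'))$. It is a $p$-group of class
two.

\begin{proposition}[Parameters of the models]\label{prop:models}
We have $z(G_{k,b})=p^{k(b+1)}$ and
\[
 \cent(G_{k,b})\le p^b\,\frac{p^k-1}{p-1}+\Gamma_k\le p^{k+b}+\Gamma_k.
\]
The first inequality is an equality when $b\ge k$.
\end{proposition}
\begin{proof}
Commutation depends only on the images in $V$. The vectors $(u,t)$ and
$(u',t')$ commute exactly when $t,t'$ are linearly dependent and
$u(t')=u'(t)$. For $t\ne0$ the centralizer of $(u,t)$ is thus
\[
 \{(u',\lambda t):\lambda\in\F_p,\ u'(t)=\lambda u(t)\}.
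\]
It does not contain $U$. It determines, and is determined by, the pair
$(t,u(t))$ up to a common nonzero scalar. This gives
$p^b(p^k-1)/(p-1)$ centralizers. The centralizer of $(u,0)$ is
$U\oplus\ker u$, and $\ker u$ ranges over the subspaces of $X$ of
codimension at most $b$. Only the zero vector is centralized by all of
$V$, so the central index is $|V|$.
\end{proof}

\begin{remark}[The quadratic bound and abelian covers]\label{rem:covers}
Take $p=2$. The group $G_{3,4}$ has exactly $128$ centralizers and
central index $2^{15}>126^2$, so the first bound in \eqref{eq:baishya}
does not extend to all $n$. Also, the centralizers with $t\ne0$ are
abelian, as is the preimage of $U$. Hence $G_{k,k}$ is covered by at
most $4^k$ abelian subgroups, while its central index exceeds $2^{k^2}$.
This is why the size of an abelian cover cannot suffice for
Theorem~\ref{thm:main}.
\end{remark}

\subsection{A bound for every $n$}
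\begin{proposition}[The elementary bound]\label{prop:elementary}
For $n\ge2$ we have $f_p(n)\le n^{2\lceil\sqrt{\log n}\,\rceil+1}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:centres} we can choose $A$ of index at most $n$. Put
$t=\lceil\sqrt{\log n}\,\rceil$. The probability that $t$ random
elements all lie in some centralizer of index at least $p^t$ is at most
$(n-1)p^{-t^2}<1$. So there is a set $S$ of at most $t$ elements that
lies only in centralizers of level at most $t-1$.

Every $u\in C_A(S)$ belongs to $C_A(H)$ for such a centralizer, namely
$H=C_G(u)$. Lemma~\ref{lem:generation}(i) gives
$[C_A(S):\Z]\le n\cdot n^{t-1}$, and \eqref{eq:product} gives
$[A:C_A(S)]\le n^t$.
\end{proof}

\section{Random tuples and echelon forms}\label{sec:tuples}
The last proof uses about $2\sqrt{\log n}$ elements, each at a cost of
at most $n$. To reach \eqref{eq:profile} we must find the number of
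elements exactly. We first show that random elements nearly achieve the
whole reduction from $A$ to $\Z$. We then derive many centralizers from
a tuple in which every entry is needed.

\subsection{Reducing to the centre}
\begin{proposition}[Random reduction]\label{prop:reduction}
Let $j\ge3$ and $c\ge2$ be integers, and put $r=j+c-2$. Suppose that
$W\ge p^j$ and
\[
 \E w\le W/p,\qquad \sum_{H\in\HH}[G:H]\le p^{jc}/4,\qquad
 [A:\Z]>2p^{2j}W^{r-1}.
\]
Then random elements $h_1,\ldots,h_r$ of $G$ satisfy
$[C_A(h_1,\ldots,h_r):\Z]\le2p^j$ with probability at least $1/8$.
\end{proposition}
\begin{proof}
Put $S=\{h_1,\ldots,h_{j-1}\}$, $B=C_A(S)$ and
$\HH_S=\{H\in\HH:S\subseteq H\}$. A fixed $H$ contains $S$ with
probability $[G:H]^{1-j}$, so the expectation of
$\sum_{H\in\HH_S}[G:H]^j$ is at most $p^{jc}/4$. By \eqref{eq:product},
the expectation of $[A:B]$ is at most $(W/p)^{j-1}\le W^{j-1}/4$.
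Markov's inequality shows that, with probability at least $1/2$,
\begin{equation}\label{eq:good-S}
 \sum_{H\in\HH_S}[G:H]^j<p^{jc}\qquad\text{and}\qquad[A:B]\le W^{j-1}.
\end{equation}
Fix $h_1,\ldots,h_{j-1}$ with these properties.

\emph{One centralizer accounts for much of $B$.}
Every member of $\HH_S$ has level at most $c-1$, and fewer than $p^j$
have level exactly $c-1$. The subgroups $C_A(H)$, for $H\in\HH_S$, lie
in $B$. They cover $B$, because $u\in B$ belongs to $C_A(C_G(u))$.
If $\ell(H)\le c-2$, then Lemma~\ref{lem:generation}(i) and $W\ge p^j$
give
\[
 [C_A(H):\Z]\le W^{\ell(H)}\le[G:H]^j\,(W/p^j)^{c-2}.
\]
By \eqref{eq:good-S}, these subgroups together contain at most
$p^{2j}W^{c-2}$ cosets of $\Z$. On the other hand,
\[
 [B:\Z]\ge[A:\Z]/W^{j-1}>2p^{2j}W^{c-2}.
\]
The members of level $c-1$ therefore account for more than half of $B$,
and one of them, say $H$, satisfies $[B:C_A(H)]\le2p^j$.

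\emph{The remaining entries.}
The subgroup $H$ was chosen using only $S$. By
Lemma~\ref{lem:generation}(ii), it generates $G$ together with the
$c-1$ elements $h_j,\ldots,h_r$ with probability greater than $1/4$.
In that event $C_A(h_1,\ldots,h_r)$ is a subgroup of $B$ meeting
$C_A(H)$ in $\Z$. Its order modulo $\Z$ is thus at most $[B:C_A(H)]$.
\end{proof}

\subsection{Centralizers indexed by echelon forms}
For $h_1,\ldots,h_r\in G$ and $e\in\{0,\ldots,p-1\}^r$, write
$h^e=h_1^{e_1}\cdots h_r^{e_r}$. An \emph{echelon form} $E$ consists of
a set $\Pi\subseteq\{1,\ldots,r\}$ of \emph{pivots} and a \emph{row}
$v_s\in\{0,\ldots,p-1\}^r$ for each $s\in\Pi$. The row $v_s$ has entry
one at $s$, and entry zero at all later positions and at all other
pivots. Put $d(E)=r-|\Pi|$. These are the reduced echelon bases of the
subspaces of $\F_p^r$, so exactly $\gauss rd$ forms have $d(E)=d$.
No linear structure is assumed on $G$.

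For $i\notin\Pi$, let $S(E,i)$ be the list of $r-1$ elements
\[
 h^{v_s}\quad(s\in\Pi),\qquad h_l\quad(l\notin\Pi,\ l\ne i).
\]

\begin{lemma}[Uniformity]\label{lem:uniform}
If $h_1,\ldots,h_r$ are random, then the entries of each list $S(E,i)$
are independent and uniform in $G$.
\end{lemma}
\begin{proof}
Condition on the elements $h_l$ with $l\notin\Pi$. Each $h^{v_s}$ is
then a fixed element multiplied by $h_s$.
\end{proof}

\begin{proposition}[Echelon separation]\label{prop:echelon}
Fix $h_1,\ldots,h_r\in G$ and put $D=C_A(h_1,\ldots,h_r)$. Let
$\mathcal E$ be a set of echelon forms such that
\[
 [C_A(S(E,i)):D]\ge p^{2r}
\]
for every $E\in\mathcal E$ and every nonpivot $i$ of $E$. Then there
are distinct centralizers $H_E\in\HH$, for $E\in\mathcal E$, with
$[G:H_E]\ge p^{d(E)}$.
\end{proposition}
\begin{proof}
Fix $E\in\mathcal E$, and let $B$ be the centralizer in $A$ of the
elements $h^{v_s}$, $s\in\Pi$. Let $\Omega$ consist of the elements
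$h^e(h^{e'})^{-1}$ for which $e\ne e'$ and the last position where $e$
and $e'$ differ is a nonpivot. Then $|\Omega|<p^{2r}$.

\emph{Choosing the centralizer.}
Take $y\in\Omega$, with last differing position $i$. The factors after
position $i$ cancel, so
\[
 y=a\,h_i^t\,a',\qquad a,a'\in\langle h_1,\ldots,h_{i-1}\rangle,
 \qquad0<|t|<p.
\]
The subgroup generated by $\Z$, $S(E,i)$ and $y$ contains every $h_l$,
by induction on $l$. Indeed, a pivot is recovered from its row, a
nonpivot other than $i$ occurs in the list, and $h_i$ is recovered from
$y$ because $t$ is coprime to $[G:\Z]$. Consequently the centralizer of
$y$ in $C_A(S(E,i))$ is $D$. Since $C_A(S(E,i))\le B$,
\[
 [B:C_B(y)]\ge[C_A(S(E,i)):D]\ge p^{2r}.
\]
The subgroups $C_B(y)$, $y\in\Omega$, are too few to cover $B$. Choose
$u\in B$ outside them and put $H_E=C_G(u)$. This subgroup contains
every $h^{v_s}$ and no element of $\Omega$.

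\emph{Its index.}
Distinct vectors $e$ supported outside $\Pi$ give distinct cosets
$H_Eh^e$. Hence $[G:H_E]\ge p^{d(E)}$.

\emph{Recovering the form.}
Put $J=\{e:h^e\in H_E\}$. This set depends only on $H_E$, and it
contains zero and all the rows. The last position where two distinct
members of $J$ differ is a pivot. Comparing with zero, we see that
$\Pi$ is the set of last nonzero positions of the nonzero members of
$J$. Also, two members of $J$ that agree on $\Pi$ are equal. So $v_s$
is the unique member of $J$ with entry one at $s$ and entry zero at the
other pivots. Thus $H_E$ determines $E$.
\end{proof}

\section{Completion of the profile}\label{sec:completion}
We apply the two propositions inside the centre of one centralizer. It
is chosen by a weighted average, which keeps the centralizers produced
by echelon forms apart from those that pay for long orbits.

\subsection{The two bounds}
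\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:prime}]
The first theorem is the case $p=2$ of the second. Put
$L=\log n\ge600$ and $M=M_p(n)$.

For the lower bound, let $i$ attain the maximum in \eqref{eq:profile},
and put $b=\lfloor\log((n-\Gamma_i)/p^i)\rfloor$. By \eqref{eq:galois},
$i\le2\sqrt{L+1}$. If $b\le0$, then $M<p^i$, whereas the first term of
\eqref{eq:profile} gives $M\ge(n-2)/p>p^i$. So $b\ge1$, and
Proposition~\ref{prop:models} gives $\cent(G_{i,b})\le n$ and
$z(G_{i,b})>M$.

For the upper bound, let $k$ be the least positive integer with
$16n\le p^{\lfloor(k+1)^2/4\rfloor}$. Then
\begin{equation}\label{eq:k}
 \frac{k^2-17}{4}<L\le\frac{(k+1)^2}{4},\qquad k\ge48,\qquad
 10k\le21\sqrt L,
\end{equation}
and \eqref{eq:galois} gives
\begin{equation}\label{eq:galois-n}
 \Gamma_k\le p^8n,\qquad\Gamma_{k-1}\le p^{8-k/2}n\le n/2.
\end{equation}
We shall prove that $z(G)\le p^{10k}M$. Put $r=k-1$ and $T=p^{-k}n$,
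and let $n_1$ be the number of centralizers of index greater than
$p^k$.

\medskip\noindent
\textbf{Step 1. Choosing the abelian subgroup.}
Give a centralizer $H$ the weight $\mu(H)=[G:H]$ if $[G:H]\le p^k$,
and the weight $\mu(H)=[G:H]/2$ otherwise. Then
\[
 \mu(H)\ge[G:H]/2,\qquad\mu(H)\ge\min\{[G:H],p^r\}.
\]
The mean over $x\in G$ of $\sum_{H\ni x}\mu(H)$ is $\cent(G)-n_1/2$.
By Lemma~\ref{lem:centres}, some $x$ therefore satisfies
\[
 \sum_{H\ni x}\mu(H)+p^{-k}[G:\Z(C_G(x))]
 \le n-\frac{n_1}2+p^{-k}n\le2n.
\]
Take $A=\Z(C_G(x))$. Every member of $\HH$ contains $x$, so
\begin{gather}
 [G:A]\le2p^kn,\qquad\sum_{H\in\HH}[G:H]\le4n,\label{eq:choice}\\
 \sum_{H\in\HH}\min\{[G:H],p^r\}\le n-\frac{n_1}2+p^{-k}n.
 \label{eq:weighted}
\end{gather}

\medskip\noindent
\textbf{Step 2. The case of exponent $k-1$.}
By \eqref{eq:galois-n}, the term of index $k-1$ in \eqref{eq:profile}
is at least $T^{k-1}$. If $[A:\Z]\le p^{7k}T^{k-2}$, then
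\eqref{eq:choice} gives $z(G)\le2p^{9k}T^{k-1}\le p^{10k}M$.
We may thus assume that
\begin{equation}\label{eq:large}
 [A:\Z]>p^{7k}T^{k-2}.
\end{equation}

\medskip\noindent
\textbf{Step 3. The mean orbit length.}
Suppose that $m=m(A)\le k-2$. The function $t(L+1-t)$ increases for
$t\le(L+1)/2$, and $L>2k$. Lemma~\ref{lem:short} then gives
\[
 \log[A:\Z]\le m(L+1-m)\le(k-2)(L-k+3),
\]
contrary to \eqref{eq:large}. Hence $m\ge k-1$. Put
\[
 N=\max\{n_1,p^{2k}\},\qquad W=p^{4-k}N.
\]
The same lemma, with $R=p^k$, gives
\[
 \E w\le p^k+p^{2-k}n_1\le(1+p^2)p^{-k}N\le W/p.
\]
Also $p^k\le W\le p^4T$, since $p^{2k}\le N\le n$. So \eqref{eq:large}
implies
\begin{equation}\label{eq:large-W}
 [A:\Z]>p^{3k}W^{r-1}.
\end{equation}

\medskip\noindent
\textbf{Step 4. Choosing the tuple.}
Put $j=\lfloor(k+1)/2\rfloor$ and $c=\lceil(k+1)/2\rceil$. Then
$j+c-2=r$ and $4n\le p^{jc}/4$. By Step~3 and \eqref{eq:choice},
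Proposition~\ref{prop:reduction} applies. So for random
$h_1,\ldots,h_r$, the subgroup $D=C_A(h_1,\ldots,h_r)$ satisfies
$[D:\Z]\le2p^j\le p^k$ with probability at least $1/8$. By
\eqref{eq:product} and Markov's inequality, the event $[A:D]>W^r$ has
probability at most $p^{-r}$.

Call an echelon form $E$ \emph{bad} if $[A:C_A(S(E,i))]>W^{r-1}$ for
some nonpivot $i$. By Lemma~\ref{lem:uniform}, \eqref{eq:product} and
Markov's inequality, each form is bad with probability at most
$rp^{1-r}$. Give $E$ the weight $p^{d(E)}$. The total weight is
$\Gamma_k-\Gamma_{k-1}$, by \eqref{eq:pascal}. The probability that the
bad forms carry more than a proportion $p^{-k/2}$ of it is at most
$rp^{2-k/2}$.

For $k\ge48$ we have $p^{-r}+rp^{2-k/2}<1/8$. We can therefore fix a
tuple for which
\begin{equation}\label{eq:tuple}
 [D:\Z]\le p^k,\qquad[A:D]\le W^r,
\end{equation}
and the forms that are not bad have total weight at least
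$(1-p^{-k/2})(\Gamma_k-\Gamma_{k-1})$.

\medskip\noindent
\textbf{Step 5. Paying the Galois number.}
If $E$ is not bad and $i$ is a nonpivot, then \eqref{eq:large-W} and
\eqref{eq:tuple} give
\[
 [C_A(S(E,i)):D]=\frac{[A:\Z]}{[A:C_A(S(E,i))]\,[D:\Z]}>p^{2k}>p^{2r}.
\]
Proposition~\ref{prop:echelon} applies to these forms. Since
$d(E)\le r$, the left side of \eqref{eq:weighted} is at least their
total weight. By \eqref{eq:galois-n}, that weight is at least
$\Gamma_k-2p^{8-k/2}n$. Hence
\begin{equation}\label{eq:charge}
 n-\Gamma_k\ge\frac{n_1}2-3p^{8-k/2}n.
\end{equation}

\medskip\noindent
\textbf{Step 6. The case of exponent $k$.}
By \eqref{eq:tuple} we have $[A:\Z]\le p^kW^{k-1}$, so
\eqref{eq:large} gives $W^{k-1}>p^{6k}T^{k-2}$. By \eqref{eq:k},
$\log T=L-k\le(k-1)^2/4$. Taking roots yields $W>p^{6-k/4}T$, that is,
\begin{equation}\label{eq:N}
 N>p^{2-k/4}n.
\end{equation}
The right side exceeds $p^{2k}$, so $N=n_1$. The error term in
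\eqref{eq:charge} is now less than $3p^{6-k/4}n_1\le n_1/4$. Therefore
$n-\Gamma_k\ge n_1/4>0$. The index $k$ is thus allowed in
\eqref{eq:profile}, and
\[
 W=p^{4-k}n_1\le p^6\,\frac{n-\Gamma_k}{p^k},\qquad W^k\le p^{6k}M.
\]
Finally, \eqref{eq:N} gives $n<p^{5k/4-6}W$. With \eqref{eq:choice},
we conclude that
\[
 z(G)\le2p^kn\cdot p^kW^{k-1}\le p^{4k}W^k\le p^{10k}M.\qedhere
\]
\end{proof}

\subsection{The sharp exponents}
\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
Take $p=2$, put $L=\log n$, and let $k$ be large. Suppose first that
$2\Gamma_k\le n\le\Gamma_{k+1}$. By \eqref{eq:galois},
\[
 k\le2\sqrt L\le k+1+O(1/k),\qquad k^2=4L+O(k).
\]
Only indices $i\le k$ occur in \eqref{eq:profile}. Each term is at most
$2^{i(L-i)}\le2^{k(L-k)}$, and the term of index $k$ is at least
$2^{k(L-k-1)}$. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:step}
 \log f(n)=k(L-k)+O(k)=(k-4)L+O(k).
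\end{equation}
Dividing by $L$ proves the first assertion, and shows that
$-5-O(1/k)\le\delta(n)\le-4+O(1/k)$ in this range. At $n=2\Gamma_k$ we
have $2\sqrt L=k+O(1/k)$, so $\delta(2\Gamma_k)\to-4$. At
$n=\Gamma_{k+1}$ we have $2\sqrt L=k+1+O(1/k)$, so
$\delta(\Gamma_{k+1})\to-5$.

It remains to treat $\Gamma_k<n<2\Gamma_k$. Here $L$ varies by at most
one, and $2\sqrt L=k+O(1/k)$. Since $f$ is nondecreasing,
\eqref{eq:step} at the two endpoints gives
\[
 (k-5)L-O(k)\le\log f(n)\le(k-4)L+O(k).
\]
So $\delta(n)$ satisfies the same two inequalities in this range.
\end{proof}

\end{document}
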